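\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\title{Convergence of the simplex diameters in the Nelder--Mead method for tame optimization problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a class of simplex methods, the Nelder--Mead method among them, in which a new point only has to improve on the largest value stored at the vertices. For strictly convex functions with bounded level sets in at most two variables, Lagarias, Reeds, Wright and Wright proved in 1998 that the Nelder--Mead simplex diameters tend to zero and that all vertex values have the same limit. We settle both questions in higher dimensions. Both conclusions hold in every dimension when the objective is also tame, for instance real-analytic or semialgebraic. In every dimension $n\ge3$, both fail for a $C^\infty$ strongly convex function arbitrarily close to $\|x\|^2$. The proof treats the method as a nonmonotone descent scheme of max type, and shows by recurrence and o-minimality that the largest vertex value cannot keep decreasing along an infinite run of reflections. For tame strongly convex functions with Lipschitz gradient, we also show that either the method converges to the minimizer or the simplices become flat along its contraction steps.
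\end{abstract}

\noindent{\bf Key words.} Nelder--Mead method, nonmonotone descent methods, tame functions, global convergence

\smallskip
\noindent{\bf AMS subject classifications.} 90C56, 65K05, 03C64

\section{Introduction}\label{sec1}

Let $n\ge2$ and let $\|\cdot\|$ be the Euclidean norm of $\R^n$. Consider the problem
\begin{equation}\label{prob}
 \min_{x\in\R^n} f(x),
\end{equation}
where $f:\R^n\to\R$ is bounded below and has bounded level sets $\{f\le t\}$. Simplex methods for \eqref{prob} go back to Spendley, Hext and Himsworth \cite{SHH62}, who keep $n+1$ points and reflect the worst one through the centroid of the others. Nelder and Mead \cite{NM65} added expansions and contractions, and their method became one of the most widely used tools of derivative-free optimization. Its usual implementations stop when the simplex is small and the values at its vertices are close to each other.

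\subsection{Main motivation}\label{sec1.1}

The basic results on the unmodified method are due to Lagarias, Reeds, Wright and Wright \cite{LRWW98}. For a strictly convex $f$ with bounded level sets and $n=2$, they proved that
\begin{itemize}
 \item[(A)] the values at all vertices converge to the same limit;
 \item[(B)] the diameters of the simplices converge to zero.
\end{itemize}
These two properties guarantee that the stopping test is eventually met. For general $n$, they obtained that no shrink step occurs and that the two largest vertex values have the same limit. McKinnon \cite{McKinnon98} showed that, already for $n=2$, the simplices can collapse to a point that is not a minimizer. Lagarias, Poonen and Wright \cite{LPW12} proved convergence to the minimizer for the method without expansions, when $n=2$ and $f$ is $C^2$ with a positive definite Hessian. See \cite{Wright12} for the history of the method and its open questions.

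Much less is known for $n\ge3$. The theorems of Kelley \cite{Kelley99}, Tseng \cite{Tseng99} and Price et al.\ \cite{Price02} assume a sufficient decrease or modify the method to enforce one. Gal\'antai \cite{Galantai22} studied the iteration as an infinite matrix product, and obtained conditions for convergence and examples of irregular behavior. The result closest to ours is that of Gao and Han \cite{GaoHan12}. They showed that expansions and contractions give a sufficient decrease on uniformly convex functions, so that the simplex becomes small \emph{provided that} infinitely many such steps occur. What is missing is a way to exclude an infinite run of reflections. In the plane this is easy, because reflected triangles have their vertices on a lattice. For $n\ge3$ there is no lattice, and a chain of reflected simplices can stay bounded without ever repeating itself \cite{Swier59}. To the best of our knowledge, (A) and (B) have remained open for $n\ge3$, even for convex quadratic functions of three variables.

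Our conditions H1--H2 below are patterned on the analysis by Qian and Pan \cite{QianPan22} of the nonmonotone methods of Grippo et al.\ \cite{Grippo86}, where a new value is compared with the maximum of the last $m+1$ values. They use this maximum as a Lyapunov function and measure its drop over windows of $m+1$ steps. They invoke the geometry of the objective, through the Kurdyka--{\L}ojasiewicz (KL) inequality, only at the points that attain the maximum, and they separate the iterations that reduce it sufficiently from the others. That line of work was continued in \cite{QTPQ25}. The Nelder--Mead method has the same structure, with the vertex set as its memory.

To describe this structure, call $X=[x_1,\ldots,x_{n+1}]\in\R^{n\times(n+1)}$ a \emph{simplex} if its columns are affinely independent, and call it \emph{ordered} if $f(x_1)\le\cdots\le f(x_{n+1})$. We measure the size of any $n+1$ points by
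\[
 \Xi(X):=\Big(\sum_{i<j}\|x_i-x_j\|^2\Big)^{1/2}\ge{\rm diam}\,X .
\]
We consider sequences $\{X^k\}_{k\in\N}$ of ordered simplices in which $X^{k+1}$ arises from $X^k$ by replacing $x^k_{n+1}$ with
\begin{equation}\label{step}
 y^k=\overline{x}^k+\tau_k(\overline{x}^k-x^k_{n+1}),\qquad
 \overline{x}^k:=\frac1n\sum_{i=1}^nx_i^k,\quad \tau_k\ne0,
\end{equation}
and reordering, with ties broken arbitrarily. A step with $\tau_k=1$ is a \emph{reflection}. Write $\Xi_k:=\Xi(X^k)$ and impose the following conditions:
\begin{itemize}
 \item[{\bf H1.}] For every $k\in\N$, \ $f(y^k)<\max_{1\le i\le n+1}f(x_i^k)$;
 \item[{\bf H2.}] For every $k$ with $\tau_k\ne1$, \ $f(y^k)+\omega(\Xi_k)\le\max_{1\le i\le n+1}f(x_i^k)$;
\end{itemize}
where $\omega:(0,\infty)\to(0,\infty)$ is a fixed nondecreasing function. Condition H2 is the analogue of the decrease condition in \cite{QianPan22}. It is not required at reflections, and no relative error condition is assumed.

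\subsection{Our contributions}\label{sec1.2}

We call $f$ tame if it is definable in an o-minimal structure on each cube (Definition \ref{def-tame}). All real-analytic and all semialgebraic functions are tame. The main results are as follows.
\begin{itemize}
 \item If $f$ is tame, a sequence satisfying H1 cannot end with an infinite run of reflections, and under H1--H2 its diameters tend to zero (Proposition \ref{prop-refl} and Theorem \ref{thm-global}). Neither convexity nor continuity is needed here.

 \item The Nelder--Mead method has properties (A) and (B) in every dimension, from every initial simplex, for every tame strictly convex function with bounded level sets (Theorem \ref{thm-NM}). Continuity and strict quasiconvexity can replace strict convexity. If $f$ is also strongly convex with a Lipschitz gradient, the flattening of the simplices is the only obstacle to convergence to the minimizer (Corollary \ref{cor-dich}).

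 \item Tameness cannot be dropped. For every $n\ge3$, both (A) and (B) fail for a $C^\infty$ strongly convex function (Theorem \ref{thm-example}). Thus the two-dimensional theorems of \cite{LRWW98} and \cite{LPW12}, as stated there, are false in every higher dimension.
\end{itemize}

The function in the last item satisfies the KL inequality with exponent $1/2$, so that inequality cannot control the reflections. In its place we apply another consequence of tameness (Lemma \ref{lem-window}) at the maximizing vertices. The KL inequality itself enters in the rate estimate of Section \ref{sec3.2}. We do not prove that the vertices always converge to a single point.

\section{Notation and preliminaries}\label{sec2}

We write $\N=\{0,1,\ldots\}$. A point is a \emph{cluster point} of a sequence $\{w^j\}$ if each of its neighborhoods contains $w^j$ for infinitely many $j$. An o-minimal structure always means an o-minimal expansion of the real field, and definability allows real parameters; see \cite{Dries98,DriesMiller96}. We put $\dim\emptyset=-\infty$.

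\begin{definition}\label{def-tame}
A function $f:\R^n\to\R$ is \emph{tame} if its restriction to each closed cube is definable in some o-minimal structure.
\end{definition}

Besides the examples above, every function definable in $\R_{\rm an,exp}$ is tame \cite{DriesMiller96}. In the next two lemmas an o-minimal structure is fixed.

\begin{lemma}[{\cite[Chapters 3--4]{Dries98}}]\label{lem-omin}
The following assertions hold.
\begin{itemize}
 \item[(i)] A definable set is a finite disjoint union of cells. A cell of dimension $0$ is a point, and a cell of dimension $d\ge1$ is definably homeomorphic to an open subset of $\R^d$. Definable bijections preserve dimension, and a finite union has the largest of the dimensions of its members.
 \item[(ii)] If $A\subseteq\R^p$ is nonempty and definable, then $\dim(\overline{A}\setminus A)<\dim A$, and the topological boundary of $A$ has dimension less than $p$.
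 \item[(iii)] If $E\subseteq\R^d\times\R^d$ is definable and $\dim E<2d$, then the set of those $v$ for which $\{u\,|\,(u,v)\in E\}$ has dimension $d$ is definable and has dimension less than $d$.
\end{itemize}
\end{lemma}

The second lemma rests on the theorem of Marker and Steinhorn \cite{MS94}; see \cite{Dries05}, and \cite{LS04} for a geometric proof.

\begin{lemma}\label{lem-haus}
Let $\{E_N\}$ be a sequence of nonempty compact subsets of $\R^p$, all members of one definable family and all of dimension at most $r$. If $E_N\to E$ in the Hausdorff metric, then $E$ is definable and $\dim E\le r$.
\end{lemma}

We also use Birkhoff's recurrence theorem.

\begin{lemma}[{\cite[Chapter 1]{Furst81}}]\label{lem-birk}
Let $\Theta$ be a continuous map of a nonempty compact metric space into itself. Then there are a point $\overline{\zeta}$ and integers $t_l\to\infty$ such that $\Theta^{t_l}(\overline{\zeta})\to\overline{\zeta}$.
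\end{lemma}

\section{Convergence results}\label{sec3}

In this section $\{X^k\}_{k\in\N}$ is a sequence of ordered simplices of the form \eqref{step}. Put
\[
 \Phi_k:=\max_if(x_i^k)=f(x^k_{n+1}),\qquad S_k:=\sum_{i=1}^{n+1}\big(f(x_i^k)-\inf f\big),
 \qquad K_1:=\{k\in\N\,|\,\tau_k\ne1\},
\]
and $\mathcal{L}:=\{f\le\Phi_0\}$. We begin with two lemmas. The first collects what follows directly from H1--H2.

\begin{lemma}\label{lem-basic}
If H1 holds, then so do the following assertions.
\begin{itemize}
 \item[(i)] For all $k$, $\Phi_{k+1}\le\Phi_k$ and $\Phi_{k+n+1}<\Phi_k$. In particular, all vertices lie in $\mathcal{L}$.
 \item[(ii)] If $\tau_k=1$, then $\Xi_{k+1}=\Xi_k$. If $|\tau_k|\ge1$, then $\Xi_{k+1}\ge\Xi_k$.
 \item[(iii)] The sequence $\{S_k\}$ is decreasing. Under H2, $S_{k+1}\le S_k-\omega(\Xi_k)$ for $k\in K_1$, and hence $\sum_{k\in K_1}\omega(\Xi_k)\le S_0$.
\end{itemize}
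\end{lemma}
\begin{proof}
{\bf(i)} The first inequality is immediate from H1. As long as the maximum equals $\Phi_k$, each step reduces by one the number of vertices with this value. There are at most $n+1$ of them, which gives the second inequality.

\noindent{\bf(ii)} If $\overline{x}$ is the centroid of $x_1,\ldots,x_n$, then for every $z\in\R^n$,
\begin{equation}\label{size}
 \Xi([x_1,\ldots,x_n,z])^2=(n+1)\sum_{i=1}^n\|x_i-\overline{x}\|^2+n\|z-\overline{x}\|^2 .
\end{equation}
The step \eqref{step} multiplies $z-\overline{x}$ by $-\tau_k$, and reordering does not change $\Xi$.

\noindent{\bf(iii)} This follows from $S_{k+1}-S_k=f(y^k)-\Phi_k$ and $S_k\ge0$.
\end{proof}

The second lemma says that, along a recurrent sequence, one finite window defeats all members of a definable family at once.

\begin{lemma}\label{lem-window}
Let $\phi:\R^q\times\R^p\to\R$ be definable in an o-minimal structure and let $m\in\N$. Suppose that every term of a sequence $\{w^j\}_{j\in\N}\subseteq\R^p$ is a cluster point of that sequence. Then there is $N\in\N$ such that no $a\in\R^q$ satisfies
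\begin{equation}\label{window}
 \phi(a,w^j)<\phi(a,w^i)\quad\text{for all } i,j\in\{0,\ldots,N\}\text{ with } j>i+m .
\end{equation}
\end{lemma}
\begin{proof}
Suppose that for every $N$ some $a_N$ satisfies \eqref{window}. Let $\mathcal{W}:=\{w^j\,|\,j\in\N\}$.

\noindent{\bf Step 1: reduction to a cell of least dimension.}
Consider the pairs $(U,M)$ with $U\subseteq\R^p$ open, $M$ definable and $\emptyset\ne U\cap\mathcal{W}\subseteq M$. The pair $(\R^p,\R^p)$ is one of them. Choose a pair for which $d:=\dim M$ is least, and partition $M$ into finitely many cells. Let $M'$ be the union of the cells of dimension less than $d$ and of the sets $\overline{C}\setminus C$ for all cells $C$. By Lemma \ref{lem-omin}, $\dim M'<d$, so the minimality of $d$ provides a point $w\in(U\cap\mathcal{W})\setminus M'$. This point lies in a cell $C$ of dimension $d$, and it is not in the closure of any other cell. After shrinking $U$ around $w$, we have $U\cap\mathcal{W}\subseteq C$.

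If $d=0$, then $C=\{w\}$ and $w^j=w$ for infinitely many $j$, which contradicts \eqref{window} for large $N$. Hence $d\ge1$, and there is a definable homeomorphism $\psi$ from an open subset of $\R^d$ onto $C$. Take an open ball $V$ in the domain of $\psi$, centered at $\psi^{-1}(w)$, with $\psi(V)\subseteq U$. Since $\psi(V)$ is open in $C$, we may shrink $U$ again so that $U\cap C=\psi(V)$. Put $J:=\{j\,|\,w^j\in U\}$ and $v^j:=\psi^{-1}(w^j)\in V$ for $j\in J$. Then:
\begin{itemize}
 \item[(P1)] no definable set of dimension less than $d$ contains all the points $v^j$;
 \item[(P2)] for $i\in J$, each neighborhood of $v^i$ contains $v^j$ for infinitely many $j\in J$.
\end{itemize}
Indeed, (P1) follows from the minimality of $d$. Property (P2) holds because $w^i$ is a cluster point, $U$ is open and $\psi$ is a homeomorphism.

\noindent{\bf Step 2: the limit of the boundaries.}
For $a\in\R^q$ define
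\[
 B_a:=\big\{(u,v)\in V\times V\ |\ \phi(a,\psi(u))<\phi(a,\psi(v))\big\}.
\]
As $J$ is infinite, \eqref{window} shows that $B_{a_N}\ne\emptyset$ for large $N$. The boundary $E_N$ of $B_{a_N}$ in $\R^{2d}$ is then a nonempty compact subset of $\overline{V}\times\overline{V}$ with $\dim E_N<2d$. These boundaries belong to one definable family. Along a subsequence they converge in the Hausdorff metric to a compact set $E$. By Lemma \ref{lem-haus}, $E$ is definable and $\dim E<2d$.

\noindent{\bf Step 3: the contradiction.}
By Lemma \ref{lem-omin}(iii) and (P1), there is $j'\in J$ such that $\{u\,|\,(u,v^{j'})\in E\}$ has dimension less than $d$. By (P1) again, there is $i'\in J$ with $(v^{i'},v^{j'})\notin E$. Hence there are open balls $V_1,V_2\subseteq V$, centered at $v^{i'}$ and $v^{j'}$, such that $V_1\times V_2$ does not meet $E_N$ for all large $N$ in the subsequence. By (P2), we can choose $j_1,j_2,j_3\in J$ with
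\[
 j_2>j_1+m,\qquad j_3>j_2+m,\qquad v^{j_1},v^{j_3}\in V_1,\qquad v^{j_2}\in V_2 .
\]
For $N\ge j_3$, \eqref{window} gives $(v^{j_3},v^{j_2})\in B_{a_N}$ and $(v^{j_1},v^{j_2})\notin B_{a_N}$. The connected set $V_1\times V_2$ therefore meets the boundary $E_N$, a contradiction.
\end{proof}

\subsection{Global convergence}\label{sec3.1}

We now apply Lemma \ref{lem-window} to the largest vertex value. The simplices themselves need not be recurrent. However, the products of the transition matrices are recurrent along a suitable limit of the sequence of steps, and every finite part of that limit occurs in the actual run. The matrix form of the steps is taken from \cite{LRWW98,Galantai22}.

\begin{proposition}\label{prop-refl}
If $f$ is tame and H1 holds, then $K_1$ is infinite.
\end{proposition}
\begin{proof}
Suppose not. After discarding finitely many steps, $\tau_k=1$ for all $k$. Let $Z^k\in\R^{(n+1)\times(n+1)}$ be the matrix $X^k$ with a row of ones appended. It is invertible because $X^k$ is a simplex. Let $R$ be the identity matrix of order $n+1$ with its last column replaced by $(2/n,\ldots,2/n,-1)^{\top}$, and let $\mathcal{T}$ be the finite set of the products $RP$ with $P$ a permutation matrix. Then
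\[
 Z^{k+1}=Z^kT_k\quad\text{for some } T_k\in\mathcal{T}.
\]
The sequence $\{Z^k\}$ is bounded by Lemma \ref{lem-basic}(i), and $|\det Z^k|=|\det Z^0|>0$ because $\det R=-1$. So it lies in a compact subset of the group $\mathcal{G}$ of invertible matrices.

Give $\mathcal{T}$ the discrete topology and $\mathcal{G}\times\mathcal{T}^{\N}$ the product topology, which is metrizable. The map
\[
 \Theta\big(Z,(Q_0,Q_1,\ldots)\big):=\big(ZQ_0,(Q_1,Q_2,\ldots)\big)
\]
is continuous and sends $\zeta_k:=(Z^k,(T_k,T_{k+1},\ldots))$ to $\zeta_{k+1}$. Hence the closure $\Omega$ of $\{\zeta_k\}$ is compact and $\Theta(\Omega)\subseteq\Omega$. By Lemma \ref{lem-birk}, there are $\overline{\zeta}=(\overline{Z},(Q_0,Q_1,\ldots))\in\Omega$ and $t_l\to\infty$ with $\Theta^{t_l}(\overline{\zeta})\to\overline{\zeta}$. Put $W^0:=I$ and $W^j:=Q_0\cdots Q_{j-1}$. The continuity of $\Theta^j$ gives $\overline{Z}W^{t_l+j}\to\overline{Z}W^j$ as $l\to\infty$. Since $\overline{Z}$ is invertible, $W^{t_l+j}\to W^j$. Thus every term of $\{W^j\}$ is a cluster point of this sequence.

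Let $\widetilde{f}$ equal $f$ on a closed cube containing $\mathcal{L}$, and zero elsewhere. For square matrices $A,W$ of order $n+1$, let $\phi(A,W)$ be the value of $\widetilde{f}$ at the first $n$ entries of the last column of $AW$. This function is definable. Fix any $N$. Because $\overline{\zeta}\in\Omega$ and $\mathcal{T}$ is discrete, there is $k_N$ with $T_{k_N+j}=Q_j$ for $0\le j<N$. Consequently,
\[
 Z^{k_N+j}=Z^{k_N}W^j\quad\text{and}\quad \phi(Z^{k_N},W^j)=\Phi_{k_N+j}\qquad\text{for } 0\le j\le N .
\]
By Lemma \ref{lem-basic}(i), $a=Z^{k_N}$ satisfies \eqref{window} with $m=n$ and $w^j=W^j$. As $N$ is arbitrary, this contradicts Lemma \ref{lem-window}.
\end{proof}

\begin{theorem}\label{thm-global}
Suppose that $f$ is tame and that H1--H2 hold. Then $\Xi_k\to0$. If $f$ is also continuous, then the $n+1$ sequences $\{f(x_i^k)\}_{k\in\N}$ converge to the same limit.
\end{theorem}
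\begin{proof}
By Proposition \ref{prop-refl}, $k^+:=\min\{j\in K_1\,|\,j\ge k\}$ exists for every $k$. The steps $k,\ldots,k^+-1$ are reflections, so $\Xi_k=\Xi_{k^+}$ by Lemma \ref{lem-basic}(ii). By Lemma \ref{lem-basic}(iii), $\omega(\Xi_{k^+})\to0$. Since $\omega$ is positive and nondecreasing, $\Xi_k\to0$. If $f$ is continuous, it is uniformly continuous on the compact set $\mathcal{L}$, and so $f(x_i^k)-\Phi_k\to0$ for each $i$. Finally, $\{\Phi_k\}$ is nonincreasing and bounded below.
\end{proof}

\begin{remark}
For $n=2$ the matrix $R$ has integer entries. A bounded run of reflections then visits only finitely many matrices $Z^k$, and Proposition \ref{prop-refl} holds without tameness. This is the lattice argument of \cite{LRWW98}. Section \ref{sec5} shows that tameness is needed for every $n\ge3$.
\end{remark}

\subsection{Convergence rate}\label{sec3.2}

In this subsection $f$ is $\mu$-strongly convex with minimizer $x^*$, and $\nabla f$ is Lipschitz continuous on bounded sets. Let $L\ge\mu$ be a Lipschitz constant of $\nabla f$ on a ball containing $\{2u-v\,|\,u,v\in\mathcal{L}\}$. Define the relative width of $X^k$ and the set of steps at which the reflected point is poor by
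\[
 \nu_k:=\frac{1}{\Xi_k}\min_{\|e\|=1}\max_{i,j}\,\langle e,x_i^k-x_j^k\rangle\in(0,1],\qquad
 K_2:=\big\{k\in K_1\ |\ f(2\overline{x}^k-x^k_{n+1})\ge f(x_n^k)\big\}.
\]
On $K_2$ a relative error bound is available. It is in the spirit of the simplex gradient estimates in \cite{Kelley99}.

\begin{lemma}\label{lem-rel}
If H1 holds, then for every $k\in K_2$,
\[
 \Phi_k-f(\overline{x}^k)\le L\Xi_k^2\quad\text{and}\quad \|\nabla f(\overline{x}^k)\|\le nL\,\Xi_k/\nu_k .
\]
\end{lemma}
\begin{proof}
We omit the superscript $k$, and put $\delta:=L\Xi_k^2$ and $s_i:=\langle\nabla f(\overline{x}),x_i-\overline{x}\rangle$. Since $\|x_i-\overline{x}\|\le\Xi_k$, convexity and the descent lemma give
\[
 s_i\le f(x_i)-f(\overline{x})\le s_i+\delta/2,\qquad f(2\overline{x}-x_{n+1})-f(\overline{x})\le-s_{n+1}+\delta/2 .
\]
As $f(\overline{x})\le f(x_n)\le f(2\overline{x}-x_{n+1})$, we get $s_{n+1}\le\delta/2$. Therefore $\Phi_k-f(\overline{x})\le\delta$, and $s_i\le\delta$ for all $i$. From $s_1+\cdots+s_n=0$ we obtain $s_i\ge-(n-1)\delta$ for $i\le n$, while $s_{n+1}\ge\Phi_k-f(\overline{x})-\delta/2\ge-\delta/2$. Hence $\nu_k\Xi_k\|\nabla f(\overline{x})\|\le\max_is_i-\min_is_i\le n\delta$.
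\end{proof}

\begin{theorem}\label{thm-rate}
Suppose that H1--H2 hold with $\omega(s)=as^2$ for some $a>0$, and let $c:=\frac{a\mu}{n^2(n+1)L^2}$. Then for all $k$,
\begin{equation}\label{rate}
 \max_i\|x_i^k-x^*\|^2\le\frac{2S_0}{\mu}\exp\Big(-c\sum_{j\in K_2,\,j<k}\nu_j^2\Big).
\end{equation}
\end{theorem}
\begin{proof}
Strong convexity gives the KL inequality $f(x)-f(x^*)\le\|\nabla f(x)\|^2/(2\mu)$. Apply it at $\overline{x}^j$ for $j\in K_2$. By Lemma \ref{lem-rel}, together with $L\ge\mu$, $n\ge2$ and $\nu_j\le1$,
\[
 \frac{S_j}{n+1}\le\Phi_j-f(x^*)\le L\Xi_j^2+\frac{n^2L^2\Xi_j^2}{2\mu\nu_j^2}\le\frac{n^2L^2\Xi_j^2}{\mu\nu_j^2}.
\]
Lemma \ref{lem-basic}(iii) now yields $S_{j+1}\le S_j-a\Xi_j^2\le(1-c\nu_j^2)S_j$ for $j\in K_2$, and $S_{j+1}\le S_j$ for all other $j$. It remains to use $\frac{\mu}{2}\|x_i^k-x^*\|^2\le S_k$.
\end{proof}

\section{The Nelder--Mead method}\label{sec4}

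We use the formulation of \cite{LRWW98} with the standard reflection coefficient $1$.

\begin{algo}[Nelder--Mead method]\label{alg}
Choose $\chi>1$, $\gamma,\sigma\in(0,1)$ and an ordered simplex $X^0$. For $k=0,1,\ldots$, write $f_i:=f(x_i^k)$, $y(\tau):=\overline{x}^k+\tau(\overline{x}^k-x^k_{n+1})$ and $f_r:=f(y(1))$, and proceed as follows.
\begin{enumerate}
 \item If $f_1\le f_r<f_n$, set $\tau_k=1$.
 \item If $f_r<f_1$, set $\tau_k=\chi$ (expansion) when $f(y(\chi))<f_r$, and $\tau_k=1$ otherwise.
 \item If $f_n\le f_r<f_{n+1}$, set $\tau_k=\gamma$ (outside contraction) when $f(y(\gamma))\le f_r$.
 \item If $f_r\ge f_{n+1}$, set $\tau_k=-\gamma$ (inside contraction) when $f(y(-\gamma))<f_{n+1}$.
 \item If $\tau_k$ has been set, replace $x^k_{n+1}$ by $y(\tau_k)$. Otherwise replace every $x_i^k$ by $x_1^k+\sigma(x_i^k-x_1^k)$ (shrink). Reorder the vertices to obtain $X^{k+1}$.
\end{enumerate}
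\end{algo}

\begin{remark}
The standard method has $\chi=2$ and $\gamma=\sigma=1/2$. The dimension-dependent parameters of \cite{GaoHan12} are also covered. The restricted method of \cite{LPW12} always sets $\tau_k=1$ in Step 2, and all results below hold for it with the same proofs.
\end{remark}

\subsection{Convergence results of Algorithm \ref{alg}}\label{sec4.1}

Recall that $f$ is \emph{strictly quasiconvex} if $f((1-t)u+tv)<\max\{f(u),f(v)\}$ whenever $u\ne v$ and $0<t<1$. Every strictly convex function on $\R^n$ is continuous and strictly quasiconvex. In the convex setting, the absence of shrink steps in the next lemma is due to \cite{LRWW98} and the sufficient decrease is due to \cite{GaoHan12}. We give the short proof for completeness.

\begin{lemma}\label{lem-NM}
Let $f$ be continuous and strictly quasiconvex with bounded level sets. Then Algorithm \ref{alg} takes no shrink step, and its sequence satisfies H1--H2. If $f$ is strongly convex, one can take $\omega(s)=as^2$ for some $a>0$.
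\end{lemma}
\begin{proof}
For $Y=[z_1,\ldots,z_{n+1}]$ and $t\in\{\gamma,1/\chi\}$, put
\[
 z(Y,t):=\frac{1-t}{n}\sum_{i=1}^nz_i+tz_{n+1},\qquad G(Y,t):=\max_if(z_i)-f(z(Y,t)).
\]
All weights are positive. So if the $z_i$ are not all equal, $z(Y,t)$ is the midpoint of two distinct points of their convex hull, and $G(Y,t)>0$. The set of all $Y\in\mathcal{L}^{n+1}$ with $\Xi(Y)\ge s$ is compact. Hence there is a nondecreasing $\omega:(0,\infty)\to(0,\infty)$ such that
\begin{equation}\label{modulus}
 G(Y,t)\ge\omega(\Xi(Y))\quad\text{for all } Y\in\mathcal{L}^{n+1}\text{ with }\Xi(Y)>0\text{ and both values of } t .
\end{equation}
If $f$ is $\mu$-strongly convex and $\lambda_i$ denote the weights, then $G(Y,t)\ge\frac{\mu}{2}\sum_{i<j}\lambda_i\lambda_j\|z_i-z_j\|^2$, so $\omega$ can be taken quadratic.

Assume inductively that $X^k$ is a simplex with vertices in $\mathcal{L}$. An accepted reflection satisfies $f_r<f_n\le\Phi_k$. The other steps are treated in three cases.

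\noindent{\bf Case 1: $f_r\ge f_{n+1}$.} Here $y(-\gamma)=z(X^k,\gamma)$, so \eqref{modulus} gives $f(y(-\gamma))\le\Phi_k-\omega(\Xi_k)$, and the inside contraction is accepted.

\noindent{\bf Case 2: $f_n\le f_r<f_{n+1}$.} Let $Y=[x_1^k,\ldots,x_n^k,y(1)]\in\mathcal{L}^{n+1}$. Its largest value is $f_r$, and $\Xi(Y)=\Xi_k$ by \eqref{size}. Since $y(\gamma)=z(Y,\gamma)$, we get $f(y(\gamma))\le f_r-\omega(\Xi_k)<\Phi_k-\omega(\Xi_k)$, and the outside contraction is accepted.

\noindent{\bf Case 3: $f(y(\chi))<f_r<f_1$.} Let $Y=[x_1^k,\ldots,x_n^k,y(\chi)]\in\mathcal{L}^{n+1}$. Its largest value is $f_n$, and $\Xi(Y)\ge\Xi_k$ by \eqref{size}. Since $y(1)=z(Y,1/\chi)$, we get $f(y(\chi))<f_r\le\Phi_k-\omega(\Xi_k)$.

Thus the step has the form \eqref{step} and satisfies H1--H2. It multiplies the volume by $|\tau_k|\ne0$, so $X^{k+1}$ is a simplex with vertices in $\mathcal{L}$.
\end{proof}

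\begin{theorem}\label{thm-NM}
Let $f:\R^n\to\R$ be tame, continuous and strictly quasiconvex with bounded level sets. For every initial simplex and every tie-breaking rule, the sequence generated by Algorithm \ref{alg} has the following properties.
\begin{itemize}
 \item[(i)] The diameters of the simplices converge to zero.
 \item[(ii)] The values $f(x_1^k),\ldots,f(x_{n+1}^k)$ converge to the same limit.
 \item[(iii)] Infinitely many steps are contractions.
\end{itemize}
In particular, these conclusions hold for every convex real-analytic function with bounded level sets.
\end{theorem}
\begin{proof}
Parts (i) and (ii) follow from Lemma \ref{lem-NM} and Theorem \ref{thm-global}. If (iii) failed, then $|\tau_k|\ge1$ for large $k$. By Lemma \ref{lem-basic}(ii) the positive sequence $\{\Xi_k\}$ would be eventually nondecreasing, contrary to $\Xi_k\to0$. Finally, a real-analytic function that is affine on a segment is affine on the whole line through it, and so has an unbounded level set. Hence a convex real-analytic function with bounded level sets is strictly convex.
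\end{proof}

For Algorithm \ref{alg}, $K_2$ is exactly the set of contraction steps. Combining Lemma \ref{lem-NM} with Theorems \ref{thm-rate} and \ref{thm-NM}(iii) gives the following alternative.

\begin{corollary}\label{cor-dich}
Let $f$ be tame and strongly convex, with $\nabla f$ Lipschitz continuous on bounded sets. Then Algorithm \ref{alg} satisfies \eqref{rate}, and $K_2$ is infinite. Consequently, either all vertices converge to the minimizer, or $\sum_{k\in K_2}\nu_k^2<\infty$. If $\inf_{k\in K_2}\nu_k>0$, the vertices converge to the minimizer R-linearly in the number of contractions.
\end{corollary}

The second alternative cannot be removed, since the piecewise quadratic example of McKinnon \cite{McKinnon98} meets the assumptions of the corollary.

\section{Failure of convergence for smooth functions}\label{sec5}

Fix $n\ge3$. We construct a run in which $n-2$ vertices stay fixed while the other three move on a two-dimensional sphere. Let $\mathbb{S}$ be the unit sphere of $\R^3$, put $\kappa:=1/(n-1)$, and for $b\in\mathbb{S}$ consider the circle
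\[
 C(b):=\{v\in\mathbb{S}\ |\ \langle v,b\rangle=\kappa\}.
\]
A \emph{frame} is a set $\{u,v,w\}\subset\mathbb{S}$ whose pairwise inner products equal $\kappa$. The corresponding Gram matrix is positive definite, so frames exist and are bases of $\R^3$. To \emph{flip} $w$ is to replace it by
\begin{equation}\label{flip}
 w':=\tfrac2n(u+v)-w .
\end{equation}
The orthogonal projection of $w$ onto ${\rm span}\{u,v\}$ is $\frac{\kappa}{1+\kappa}(u+v)=\frac1n(u+v)$. Hence $w'$ is the mirror image of $w$ in this plane, and $\{u,v,w'\}$ is again a frame. A \emph{chain} is a sequence of flips in which no flip is applied to the vector created by the preceding one. The vectors of a chain are the three initial vectors and the created ones.

\subsection{A chain of isolated points}\label{sec5.1}

The divisibility argument in the next lemma is the classical one for chains of regular tetrahedra \cite{Swier59}.

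\begin{lemma}\label{lem-chain}
The following assertions hold.
\begin{itemize}
 \item[(i)] The vectors of a chain are pairwise distinct.
 \item[(ii)] If from some moment on an infinite chain keeps $b$ fixed and flips the other two vectors alternately, then every point of $C(b)$ is a cluster point of the created vectors.
\end{itemize}
\end{lemma}
\begin{proof}
{\bf(i)} Since $2/n$ is not an integer, there is a prime $\ell$ for which the $\ell$-adic absolute value $q:=|2/n|_\ell$ exceeds $1$. All vectors have rational coordinates in the basis given by the initial frame. Let $\|v\|_\ell$ be the largest $\ell$-adic absolute value of the coordinates of $v$. The initial vectors are distinct and have norm $1$. We claim that the $j$th flip creates a vector of norm $q^j$. The first one has coordinates $2/n,2/n,-1$ in some order, so the claim holds for $j=1$. For $j\ge2$, one of $u,v$ in \eqref{flip} was created by flip $j-1$ and has norm $q^{j-1}$, while the other one and $w$ have norm at most $q^{j-2}$. The ultrametric inequality gives $\|w'\|_\ell=q^j$.

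\noindent{\bf(ii)} The moving vectors form a sequence $v_0,v_1,\ldots$ on $C(b)$, in which $v_{j+1}$ is the mirror image of $v_{j-1}$ in ${\rm span}\{b,v_j\}$. Their angles about the axis $b$ thus satisfy $\theta_{j+1}=2\theta_j-\theta_{j-1}$ modulo $2\pi$, and form an arithmetic progression. By part (i), its difference is an irrational multiple of $2\pi$.
\end{proof}

\begin{lemma}\label{lem-isol}
There is an infinite chain in which every vector is eventually flipped, and every vector is an isolated point of the set of all vectors of the chain.
\end{lemma}
\begin{proof}
We build the chain in finite stages $j=0,1,\ldots$. Let $b_{-1},b_0$ be two vectors of the initial frame and let $\varepsilon_0:=1$. At the start of stage $j$, the frame contains $b_{j-1}$ and $b_j$, and for $j\ge1$ the vector $b_j$ is the one created last. Let $P_j$ be the finite set of all vectors that have appeared so far, with $b_j$ removed.

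In stage $j$ we keep $b_j$ fixed and flip the other two vectors alternately. For $p\in P_j$, the circles $C(p)$ and $C(b_j)$ are different, so they have at most two common points. Also, $b_{j-1}\in C(b_j)$. By Lemma \ref{lem-chain}, we can therefore end the stage, after at least two flips, with a newly created vector $b_{j+1}$ such that
\[
 \|b_{j+1}-b_{j-1}\|\le\varepsilon_j\quad\text{and}\quad
 \delta_j:=\min_{p\in P_j}|\langle b_{j+1},p\rangle-\kappa|>0 .
\]
Put $\varepsilon_{j+1}:=\frac14\min\{\varepsilon_j,\delta_j\}$. This defines an infinite chain. In stage $j$, both vectors of the starting frame other than $b_j$ are flipped. Since $b_{j+1}\ne b_j$, every vector is eventually flipped.

If $i\ge j$ and $i-j$ is even, then $\|b_{i+1}-b_{j+1}\|\le\sum_{l>j}\varepsilon_l\le\delta_j/3$, and so
\begin{equation}\label{avoid}
 |\langle b_{i+1},p\rangle-\kappa|\ge2\delta_j/3\quad\text{for all } p\in P_j .
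\end{equation}
Let $p$ be any vector of the chain. The $b_j$ are distinct, so $p\in P_j$ for all large $j$. Using \eqref{avoid} for two consecutive values of $j$, we find $\delta>0$ such that $|\langle b_i,p\rangle-\kappa|\ge\delta$ for all large $i$. Every vector $v$ created in such a stage $i$ lies on $C(b_i)$, whence $\|v-p\|\ge|\langle b_i,v-p\rangle|\ge\delta$. Only finitely many vectors appear in the earlier stages, so $p$ is isolated.
\end{proof}

\subsection{The counterexample}\label{sec5.2}

\begin{theorem}\label{thm-example}
For every $n\ge3$ there are a compactly supported $h\in C^\infty(\R^n)$ and a simplex $X^0$ with the following property. For every $\varepsilon>0$, Algorithm \ref{alg} applied to $f(x)=\|x\|^2+\varepsilon h(x)$ from $X^0$ accepts a reflection in Step 1 at every iteration. All the simplices are congruent, and
\[
 \min f<0\le\lim_{k\to\infty}f(x_1^k)\le\tfrac14,\qquad \lim_{k\to\infty}f(x_{n+1}^k)=1 .
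\]
For small $\varepsilon$, the function $f$ satisfies $I\preceq\nabla^2f\preceq3I$ on $\R^n$.
\end{theorem}
\begin{proof}
Write $\R^n=\R^3\times\R^{n-3}$, and place the chain of Lemma \ref{lem-isol} in $\R^3\times\{0\}$. Let $p_k$ be the vector removed by flip number $k+1$. The sequence $\{p_k\}_{k\in\N}$ lists every vector of the chain exactly once. Choose $r_k\in(0,1/4)$ smaller than one third of the distance from $p_k$ to the set of the other $p_j$. The balls with centers $p_k$ and radii $r_k$ are pairwise disjoint.

Take $\psi\in C^\infty(\R^n)$ supported in the open unit ball with $\psi(0)=1$, and put $\psi_k(x):=\psi((x-p_k)/r_k)$. Choose a strictly decreasing positive sequence $\{\eta_k\}$ with $\eta_k\|\psi_k\|_{C^k}\le2^{-k}$. With $e_1$ the first coordinate vector, define
\[
 h(x):=\langle e_1,x\rangle\,\psi(2x)+\sum_{k=0}^\infty\eta_k\psi_k(x).
\]
The series converges in every $C^r$ norm, so $h$ is smooth and compactly supported. This gives the bounds on the Hessian. Moreover, $f(0)=0$ and $\nabla f(0)=\varepsilon e_1$, so $\min f<0$.

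Choose affinely independent points $z_1,\ldots,z_{n-2}\in\{0\}\times\R^{n-3}$ with $\sum_iz_i=0$ and $\|z_i\|\le1/2$; for $n=3$ this means $z_1=0$. Together with any frame they form a simplex, and all these simplices are congruent. By construction,
\begin{equation}\label{values}
 f(z_i)=\|z_i\|^2\in[0,1/4]\quad\text{and}\quad f(p_k)=1+\varepsilon\eta_k .
\end{equation}
Let $X^0$ consist of the $z_i$ and the initial frame. We show by induction that $X^k$ consists of the $z_i$ and the frame obtained after $k$ flips.

That frame contains $p_k$. It also contains $p_{k+1}$, because in a chain $p_{k+1}$ is not the vector created by flip $k+1$. Its third vector is $p_l$ for some $l\ge k+2$. By \eqref{values}, $x^k_{n+1}=p_k$ and $x^k_n=p_{k+1}$. Since $\sum_iz_i=0$,
\[
 y(1)=\tfrac2n(p_{k+1}+p_l)-p_k,
\]
which is the vector created by flip $k+1$. It equals $p_{l'}$ for some $l'\ge k+2$. Hence $f_1\le1/4<f_r<f(p_{k+1})=f_n$, and the reflection is accepted in Step 1. This completes the induction. The limits follow from \eqref{values} and $\eta_k\to0$.
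\end{proof}

\begin{remark}
In this example (A) and (B) both fail, and no vertex approaches the minimizer. No expansion is ever tried, so the example applies equally to the restricted method of \cite{LPW12}. The relative width $\nu_k$ is constant and $K_2$ is empty. The failure is therefore of a different kind from that in \cite{McKinnon98}, where the simplices become flat and collapse.
\end{remark}

\section{Conclusions}\label{sec6}

We have analyzed simplex methods satisfying H1--H2 as nonmonotone descent methods of max type. For tame functions, the largest vertex value cannot keep decreasing along an infinite run of reflections. As a result, the Nelder--Mead diameters tend to zero and the vertex values have a common limit in every dimension, for all tame strictly convex functions with bounded level sets. Without tameness, both statements fail in every dimension $n\ge3$, even for smooth strongly convex functions.

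Our proof gives no explicit bound on the length of a run of reflections. It also does not decide whether the vertices converge to a single point when $\sum_{k\in K_2}\nu_k^2<\infty$, or whether this degeneration can prevent convergence to the minimizer of a convex quadratic function. We leave these questions for future work.

\end{document}
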